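\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\one}{\mathbf{1}}

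\title{Lusztig's special pieces conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lusztig conjectured that, in good characteristic, each special piece of a simple algebraic group is the quotient of a smooth variety by a prescribed finite group $H$. Juteau, Levy, Sommers and Yu recently completed the proof over $\C$. We prove the conjecture in every good characteristic and determine which equivariant covers of a special piece are smooth. For the nilpotent cone we also treat type $E_8$ in the bad characteristic $5$, where one of the transverse slices turns out to be the fifth symmetric power of the plane. The nilpotent form of the conjecture thus holds for all simple groups in characteristic $p\geq 5$. We show that it fails for $p=2$ and for $p=3$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

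Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p\geq0$, with Lie algebra $\g$. If $p$ is zero or good, the nilpotent orbits in $\g$ have the same labels as over $\C$, and the label determines whether an orbit is special. The labels are also unchanged for $E_8$ when $p=5$, and we use them to define special orbits in that case.

The \emph{special piece} $\cP(\cO)$ of a special orbit $\cO$ is obtained from $\overline\cO$ by deleting the closures of all smaller special orbits. Lusztig \cite{Lu} attached to it a product $H$ of symmetric groups, and a bijection $H'\mapsto\cO_{H'}$ from the conjugacy classes of parabolic subgroups of $H$ to the orbits in $\cP(\cO)$. These data depend only on the label of $\cO$. We have $\cO_1=\cO$, and $\cO_m:=\cO_H$ is the smallest orbit in the piece. The same definitions apply to unipotent classes, the setting of the following conjecture (see \cite{Lu} and \cite[Conj.~1.1]{AS}).

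\begin{conj}[Lusztig]
Suppose that $p$ is zero or good. Each special piece is the quotient by $H$ of a smooth variety, in such a way that the points over $\cO_{H'}$ are those whose stabilizer is conjugate to $H'$.
\end{conj}

Over $\C$, the classical types are due to Kraft and Procesi \cite{KP}. Fu, Juteau, Levy and Sommers \cite{FJLS} identified the transverse slice to $\cO_m$ in all types, and Juteau, Levy, Sommers and Yu \cite{JLSY} deduced the conjecture from this. Spreading out extends their theorem to all primes outside an unspecified finite set.

Less was known for a given prime. Achar and Sage \cite{AS} constructed, in good characteristic, a normal and rationally smooth variety whose quotient by $H$ is the normalization of the piece. They left open its smoothness, and also the normality of the piece \cite[Conj.~1.2]{AS}. Partial results on normality appear in \cite[\S8]{AS} and \cite{XS}, and several slices are computed in \cite{FJLS} under lower bounds on $p$.

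We use the same candidates as \cite{JLSY}. Let $A(\cO)$ be the component group of the centralizer in $G$ of a point of $\cO$. A subgroup $K\subseteq A(\cO)$ determines a $G$-equivariant covering of $\cO$. Let $\tP_K$ be the normalization of $\cP(\cO)$ in this covering.

\begin{maintheorem}
Suppose that $p$ is good for $G$, or that $G$ has type $E_8$ and $p=5$. Let $\cO$ be a special nilpotent orbit. Then $\cP(\cO)$ is normal, and $H$ embeds in $A(\cO)$ as a subgroup with a normal complement, so that the following hold.
\begin{enumerate}
\item The variety $\tP_K$ is smooth if and only if $K$ meets every conjugate of $H$ trivially.
\item If $K$ is a normal complement to $H$, then $\cP(\cO)$ is the quotient of the smooth irreducible $G$-variety $\tP_K$ by $A(\cO)/K\simeq H$. A point of $\tP_K$ lies over $\cO_{H'}$ if and only if its stabilizer is conjugate to $H'$. In particular, each point of $\cO_m$ has a single pre-image.
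\end{enumerate}
\end{maintheorem}

In good characteristic, the unipotent variety is equivariantly isomorphic to the nilpotent cone \cite{BR}. We therefore obtain the conjecture in its original generality.

\begin{maincor}
Lusztig's conjecture holds in every good characteristic. In particular, the special pieces of the unipotent variety are normal.
\end{maincor}

The Theorem applies to every $G$ once $p\geq5$, and this range is optimal. In \S\ref{sec:examples} we show that the conclusion fails for $\Sp_{2n}$ when $p=2$, even if $H$ is replaced by an arbitrary finite group, and for $G_2$ when $p=3$. We do not treat the unipotent variety of $E_8$ for $p=5$, and we do not decide which individual pieces satisfy the conjecture at the bad primes $2$ and $3$.

The complex theorem is an input to the proof. It describes the generic fibre of a slice defined over a $p$-adic ring $R$ as a quotient $V/H$, and the problem is to show that this description has good reduction. We do so using the Poisson bracket. In \S\ref{sec:tame} we show that it suffices to find the invariants of a unimodular lattice among the integral functions on the slice. The quadratic invariants come from the reductive centralizer. The cubic invariants are detected on the smallest non-trivial symplectic leaves, and brackets produce the others. The piece of $E_8(a_7)$ for $p=5$ is treated in \S\ref{sec:wild}. There $p$ divides $|H|$, and the slice acquires two extra dimensions. The Theorem is deduced in \S\ref{sec:main}, by the passage from slices to covers used in \cite[\S2]{JLSY}.

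\medskip
\noindent{\bf Some notation and terminology}

If $\cP(\cO)=\cO$, then $H=1$ and there is nothing to prove. So we exclude type $A$, and we never consider the regular orbit. Until \S\ref{sec:examples}, $p>0$ is as in the Theorem, and by base change we may assume $k=\overline{\mathbb F}_p$.

Let $W$ be the ring of Witt vectors of $k$. Let $F$ be a finite extension of $W[1/p]$, with ring of integers $R$ and uniformizer $\pi$. We enlarge $F$ whenever convenient, and fix an isomorphism $\overline F\simeq\C$. From now on $G$ and $\g$ denote the Chevalley forms over $W$ or $R$, and subscripts $F$ and $k$ indicate fibres. There is a perfect invariant symmetric form $\kappa$ on $\g$. We write $\fh_n=\{x\in R^n:\sum x_i=0\}$. A lattice with an alternating form is \emph{unimodular} if the form is perfect.

\section{Special pieces and slices in mixed characteristic}

\subsection{General set-up}

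We need the following facts about nilpotent orbits. For good $p$, see \cite[\S2]{Pr} and \cite[\S5]{Ja}. For $E_8$ with $p=5$, see \cite[Thms.~1 and 9.1, Table~22.1.1]{LS}; in that case (N2) is obtained by counting the Jordan blocks on the adjoint module, which are tabulated in \cite{St}.
\begin{itemize}
\item[(N1)] Each complex nilpotent orbit $\cO$ has a representative $e\in\g_W$ whose Dynkin grading $\g=\bigoplus\g(i)$ comes from a cocharacter $\lambda$ of $G_W$. The reductions $\bar e$ represent the nilpotent orbits $\cO_k$ in $\g_k$ without repetition, and $\dim\cO_k=\dim\cO$.
\item[(N2)] For non-regular $e$ we have $\dim\g_k^{\bar e}=\dim\g_F^e$, except when $G=E_8$, $p=5$ and $e$ has type $A_4+A_3$. In that case the dimensions are $50$ and $48$, and $e$ may be taken to be the sum of the simple root vectors other than the fifth (Bourbaki numbering).
\item[(N3)] Let $C$ be the centralizer of $e$ and $\lambda$. The centralizer of $\bar e$ in $G_k$ is the semidirect product of the reductive group $C_k$ and a connected unipotent group.
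\end{itemize}
We call the exception in (N2) the \emph{wild case}, and all other cases \emph{tame}.

\begin{lemma}\label{lem:coker}
The cokernel of $\ad e$ on $\g_W$ is torsion-free in the tame cases. In the wild case its torsion is $(W/5)^2$, which lies in degree $1$ and has weights $\pm1$ for the coweight $\varpi_5^\vee$.
\end{lemma}

\begin{proof}
By (N2), the torsion is zero in the tame cases and has two generators in the wild case. In the wild case, the weight $1$ space of $\varpi_5^\vee$ is $M\otimes W^4$, where $M=\Lambda^2W^5$ and $e$ acts on $W^5$ and on $W^4$ as a single Jordan block. The cokernel of $e$ on this space is $M/e^4M$, with degrees lowered by $3$. Choose a basis $v_0,\dots,v_4$ of $W^5$ with $ev_i=v_{i+1}$. The parts of $M$ of degrees $-4$ and $4$ are spanned by $v_0\wedge v_2$ and $v_2\wedge v_4$, and $e^4(v_0\wedge v_2)=5\,v_2\wedge v_4$. This gives a summand $W/5$ in degree $1$. Duality gives a second one in weight $-1$.
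\end{proof}

In all cases it follows that $[\g(0),e]=\g(2)$, so $C$ is smooth over $W$. By (N3) and \cite[Prop.~3.1.3]{Co}, its identity component $C^\circ$ is a reductive group scheme, closed in $C$. It is split since $W$ is strictly henselian. Fix a split maximal torus $T\subseteq C^\circ$ and put $\fc=\Lie C$. In the wild case we take for $T$ the image of $\varpi_5^\vee$.

\subsection{Slices}

The following construction is standard in good characteristic; compare \cite{Mc} and \cite[\S3]{AHR}. Choose a direct summand $\fv\subseteq\g_W$, stable under $\lambda$ and $T$, whose reduction is a complement to $[\g_k,\bar e]$. Put $S=e+\fv$. The Kazhdan action $t\cdot s=t^2\lambda(t)^{-1}s$ grades $R[S]$, the coordinates on $\fv(-i)$ having degree $i+2$. By Lemma \ref{lem:coker}, all coordinates have degree at least $2$, apart from two of degree $1$ in the wild case. So the action contracts $S$ to $e$.

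For a nilpotent orbit $\cO$, let $\overline\cO$ now denote the closure of $\cO_F$ in the $R$-scheme $\g$.

\begin{lemma}\label{lem:slice}
\begin{enumerate}
\item For every point $s$ of $S$, the map $\fv\oplus\fv^\perp\to\g$, $(v,\xi)\mapsto v+[\xi,s]$, is bijective. Hence $G\times S\to\g$ is smooth, and $S\cap\overline\cO$ is reduced and flat over $R$.
\item The special fibre of $\overline\cO$ is supported on the closure of $\cO_k$. The closure orders over $k$ and over $\C$ agree.
\item In the tame cases, $\overline\cO$ is smooth over $R$ along $\cO_F\cup\cO_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) is bijective at $\bar e$, because $\fv_k^\perp$ is a complement to $\g_k^{\bar e}$. Its determinant is a homogeneous element of $R[S]$, so it is a unit. The rest of (1) follows by base change.

Let $S'$ be the slice at a representative $e'$ of $\cO'$. The scheme $S'\cap\overline\cO$ is flat and stable under the contracting action. So it contains $\bar e'$ if and only if it is non-empty, if and only if it contains $e'_F$. Thus the special fibre of $\overline\cO$ is the union of the $\cO'_k$ with $\cO'\leq\cO$ over $\C$. It has pure dimension $\dim\cO$, so $\cO_k$ is dense in it. This proves (2).

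For (3), take $e\in\cO$. Then $S\cap\overline\cO$ is flat with generic fibre the reduced point $e$, so it is the section $e$. The orbit map $G\to\overline\cO$ is therefore smooth.
\end{proof}

Part (1) shows that the transverse Poisson structure is defined over $W$. For $f\in R[S]$, let $\nabla f(s)\in\g$ be the unique element such that $\kappa(\nabla f(s),\cdot)$ restricts to $df_s$ on $\fv$ and $[\nabla f(s),s]\in\fv$. Set
\[
\{f,g\}(s)=\kappa\bigl(s,[\nabla f(s),\nabla g(s)]\bigr).
\]
This bracket has degree $-2$. Over $F$ it is the usual one, whose symplectic leaves are the components of the intersections of $S$ with orbits. By flatness, each $R[S\cap\overline\cO]$ is a Poisson quotient of $R[S]$.

For $z\in\fc$, let $f_z=\kappa(z,\cdot)\in R[S]_2$. Then $\nabla f_z=z+\xi_z$, where $\xi_z$ and $[z,s]$ both vanish at $s=e$. Expanding the bracket shows that
\begin{equation}\label{eq:moment}
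\{f_z,f_{z'}\}-f_{[z,z']}\ \text{ has degree $2$ and vanishes to second order at $e$.}
\end{equation}
In the tame cases this difference is therefore zero, and $z\mapsto f_z$ is an isomorphism of Lie algebras $\fc\simeq R[S]_2$. If $z\in\Lie T$, then $\xi_z=0$, so $\{f_z,\cdot\}$ is the infinitesimal action of $z$, up to sign.

\subsection{Special pieces}\label{ss:pieces}

We recall the results over $\C$.

\begin{theorem}\label{thm:complex}
Let $\cO$ be a complex special orbit with $H=\prod\fS_{n_i}\neq1$.
\begin{enumerate}
\item \cite[Main Theorem]{FJLS} The Slodowy slice to $\cO_m$ in $\overline\cO$ is $\C^\times$-equivariantly isomorphic to $\bigl(\bigoplus\fh_{n_i}\otimes U_i\bigr)/H$, where the $U_i$ are even-dimensional vector spaces of weight $1$. A vector maps to $\cO_{H'}$ if and only if its stabilizer is conjugate to $H'$.
\item \cite[Cor.~1.9, Thm.~2.7]{JLSY} The induced homomorphism $H\to\pi_1(\cO)$ is injective, and its image has a normal complement.
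\end{enumerate}
\end{theorem}

Either all $n_i$ equal $2$, or $G$ is exceptional and $H=\fS_n$ with $3\leq n\leq5$ \cite[Table~1]{JLSY}. The value $n=4$ occurs only in $F_4$. The value $n=5$ occurs only for $E_8(a_7)$, where $\cO_m=A_4+A_3$ and $\dim U=2$. For $n=3$ in type $E_8$, the orbit $\cO_m$ is $2A_2+A_1$, $2A_2+2A_1$ or $E_6+A_1$. In particular, $p>n_i$ in the tame cases.

From now on, $\cO$ is special with $H\neq1$, and $e\in\cO_m$. Put
\[
\cS=S\cap\overline\cO,\qquad \cA=R[\cS].
\]
For any graded complement $\fv'$ to $[\g_F,e]$, the unipotent group with Lie algebra $\g_F(\leq-2)$ acts freely on $e+\g_F(\leq0)$ with cross-section $e+\fv'$; this is the argument of \cite[Lemma~2.1]{GG}. Hence Theorem \ref{thm:complex} holds for every such slice, in particular for $\cS_F$ in the tame cases.

The symplectic form of $\cS_F\cap\cO_F$ pulls back to an invariant form of weight $2$ on the open set where $H$ acts freely. This form extends over the complement, which has codimension at least $2$, so it has constant coefficients. It therefore comes from symplectic forms on the $U_{i,F}$ and the standard forms on the $\fh_{n_i}$.

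Our local result is the following.

\begin{theorem}\label{thm:local}
There is an isomorphism of graded Poisson algebras $\cA\simeq R[V]^H$, matching stabilizers with orbits on the generic fibre, where:
\begin{enumerate}
\item in the tame cases, $V=\bigoplus\fh_{n_i}\otimes U_i$ for unimodular lattices $U_i$;
\item in the wild case, $V=U^5$ for a unimodular lattice $U$ of rank $2$, and $\fS_5$ permutes the factors.
\end{enumerate}
\end{theorem}

\section{Reduction of the slice in the tame cases}\label{sec:tame}

\subsection{General framework}

The three lemmas of this subsection apply in the wild case too.

\begin{lemma}\label{lem:gauss}
Let $M$ be a unimodular lattice. Let $B\subset F(M)$ be a discrete valuation ring with uniformizer $\pi$, containing $R[M]$ and closed under the Poisson bracket. Then $B\cap F[M]=R[M]$.
\end{lemma}

\begin{proof}
The field $B/\pi B$ inherits the bracket, so the kernel of $k[M_k]\to B/\pi B$ is a prime ideal stable under all partial derivatives. A non-zero element of least degree in it would have vanishing derivatives. It would then be a $p$-th power, and its $p$-th root would lie in the kernel. So the kernel is zero, and every $f_0\in R[M]\setminus\pi R[M]$ is a unit in $B$. Thus $\pi^af_0\in B$ only if $a\geq0$.
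\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $\cA_F=F[V]^H$ and $R[V]^H\subseteq\cA$ for a unimodular lattice $V$. Suppose also that $p\nmid|H|$, or that $F(V)/F(V)^H$ is unramified at the generic point of some component of $\cS_k$. Then $\cA=R[V]^H$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:slice}, $\cS$ is smooth over $R$ at the generic point of each component of $\cS_k$. The local ring $B_0$ at such a point has uniformizer $\pi$ and is closed under the bracket. If $p\nmid|H|$, the extension $F(V)$ is tamely ramified there. By Abhyankar's lemma \cite[X, 3.6]{SGA1}, it becomes unramified once we adjoin $\pi^{1/|H|}$ to $R$.

In either case we may therefore assume that the integral closure of $B_0$ in $F(V)$ is \'etale over $B_0$. Let $B$ be its localization at a maximal ideal. Derivations extend along \'etale maps, so $B$ is closed under the bracket. It contains $R[V]$, which is integral over $R[V]^H$. Lemma \ref{lem:gauss} now gives $\cA\subseteq B\cap F[V]^H=R[V]^H$.
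\end{proof}

\begin{lemma}\label{lem:connected}
Let $D$ be a non-negatively graded normal domain, finitely generated over $D_0=R$. If $\Spec D/\pi D$ is smooth outside a closed subset of codimension at least $2$, then it is irreducible.
\end{lemma}

\begin{proof}
The completion $\widehat D$ at the homogeneous maximal ideal is a domain, by normality and excellence. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, $\Spec\widehat D/\pi\widehat D$ remains connected after removing a closed subset of codimension at least $2$. All components of $\Spec D/\pi D$ pass through the vertex, and distinct components meet only at singular points. So there is only one.
\end{proof}

\subsection{Quadratic invariants}

For the rest of this section we are in a tame case. The degree $2$ part of $\cA_F$ is $\bigoplus\Sym^2U_{i,F}^*=\bigoplus\fsp(U_{i,F})$. By \eqref{eq:moment} it is a quotient of the reductive Lie algebra $\fc_F$, so each $\fsp(U_{i,F})$ is the isomorphic image of a simple ideal.

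Since $C^\circ$ is split reductive, this ideal is the image of the differential of a homomorphism $\Sp_{2m_i,R}\to C^\circ$ carrying the diagonal torus into $T$. After enlarging $F$, the resulting isomorphism $\fsp_{2m_i}(F)\simeq\fsp(U_{i,F})$ is induced by a symplectic isomorphism $F^{2m_i}\simeq U_{i,F}$. Let $U_i$ be the image of $R^{2m_i}$, and put $V=\bigoplus\fh_{n_i}\otimes U_i$. As $p>n_i$, the lattice $V$ is unimodular, and by construction
\begin{equation}\label{eq:quad}
R[V]^H_2\subseteq\cA.
\end{equation}
If all $n_i$ equal $2$, then $R[V]^H$ is generated in degree $2$, and Theorem \ref{thm:local} follows from Lemma \ref{lem:rigid}. This settles the classical types and the $\fS_2$-special pieces.

\subsection{Cubic invariants}

Now let $H=\fS_n$ with $n\geq3$. Points of $V$ are tuples $(u_1,\dots,u_n)\in U^n$ with sum zero. Choose symplectic coordinates on $U$ that are weight vectors for $T$, and let $x,y$ be a conjugate pair among them. Put $x_i=x(u_i)$, $y_i=y(u_i)$ and $p_j=\sum_i x_i^j$. Then $\{x_i,y_j\}=\delta_{ij}-1/n$.

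Let $\varepsilon$ be the weight of $x$, a rational character of $T$, and define
\[
\cA^+=\cA\cap F[x_1,\dots,x_n].
\]
Thus $\cA_j^+$ is the part of $\cA_j$ of weight $j\varepsilon$. The algebra $\cA$ is generated by linear coordinates on $S$, which we take to be homogeneous weight vectors. A non-zero product of these lies in $F[x_1,\dots,x_n]$ only if every factor does. So $\cA^+$ is generated by the coordinates that belong to it. We call these \emph{the generators} of $\cA^+$.

\begin{lemma}\label{lem:degrees}
The generators of $\cA^+$ have degree at most $4$ if $n\leq4$, and at most $5$ if $n=5$.
\end{lemma}

\begin{proof}
We work over $\overline F$. If there is a generator of degree $j$, then $j\varepsilon$ is a weight of $T$ on $\g$. This applies to $j=2$ and $j=3$, since $\cA$ has no elements of degree $1$.

The centralizer $L$ of $T$ is the Bala--Carter Levi subgroup of $e$, and $T=Z(L)^\circ$. The centralizer $L'$ of $(\ker2\varepsilon)^\circ$ is a Levi subgroup with one more simple root $\gamma$. The weights of $T$ on $\g$ that are proportional to $\varepsilon$ are the weights on $\Lie L'$. They have the form $i\gamma|_T$ with $|i|\leq N$, where $N$ is the coefficient of $\gamma$ in the highest root of its simple factor of $L'$. Since $2\varepsilon$ and $3\varepsilon$ occur, $\varepsilon$ is a non-zero integer multiple of $\gamma|_T$. Hence $j\leq N$.

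We have $N\leq4$ unless $L'=E_8$. In that case $L$ has semisimple rank $7$. By the list in \S\ref{ss:pieces}, either $L=E_6+A_1$ and $N=3$, or $L=A_4+A_3$ and $N=n=5$.
\end{proof}

\begin{lemma}\label{lem:leaf}
Let $n=a+b$ with $a>b>0$, and let $c\in\fh_n$ have $a$ entries $b$ followed by $b$ entries $-a$. Then $f(c)\in R$ for all $f\in\cA^+$, and some generator of odd degree takes a unit value at $c$.
\end{lemma}

\begin{proof}
Let $\cO'$ be the orbit attached to $\fS_a\times\fS_b$, and put $Z=S\cap\overline{\cO'}$. Then $D=R[Z]$ is the image of $\cA$ under restriction to $c\otimes U_F\simeq U_F$. This restriction is a Poisson map, for the form on $U$ multiplied by the unit $abn$.

The numbers $p_2(c)=abn$ and $p_3(c)=abn(b-a)$ are units. So $D$ has fraction field $F(U)$, and it contains $\Sym^2U^*$ by \eqref{eq:quad}. In particular, $R[U]$ is integral over $D$.

No orbit lies strictly between $\cO_m$ and $\cO'$. By Lemma \ref{lem:slice}, $Z$ is therefore smooth over $R$ away from the section $e$. Applying Lemma \ref{lem:gauss} to the local ring at a generic point of $Z_k$ gives $D\subseteq R[U]$. This is the first assertion.

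The finite birational map $U\to Z$ is an isomorphism away from $e$, so $D_j=R[U]_j$ for large $j$. Taking components of weight $j\varepsilon$, we find for large odd $j$ an element $f\in\cA_j^+$ with $f(c)=1$. Some monomial in the generators occurring in $f$ has a unit value at $c$, and one of its factors has odd degree.
\end{proof}

By \eqref{eq:quad}, $\cA^+$ is closed under the operation $\Gamma(f,g)=\{f,\{g,\frac12\sum y_i^2\}\}$. This is a symmetric biderivation, and
\begin{equation}\label{eq:gamma}
\Gamma(p_i,p_j)=ij\bigl(p_{i+j-2}-\tfrac1np_{i-1}p_{j-1}\bigr).
\end{equation}

\begin{proposition}\label{prop:cubic}
We have $p_3\in\cA$.
\end{proposition}

\begin{proof}
Take $(a,b)=(n-1,1)$, and let $g$ be a generator of odd degree with $g(c)$ a unit. If $\deg g=3$, then $g$ is a unit multiple of $p_3$. By Lemma \ref{lem:degrees}, the only other possibility is $n=\deg g=5$. Then $p\geq7$.

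The values of $(p_2,p_3,p_4,p_5)$ at $(1,1,1,1,-4)$ and at $(2,2,2,-3,-3)$ are
\[
(20,-60,260,-1020)\quad\text{and}\quad(30,-30,210,-390).
\]
Evaluation at these two points has determinant $-2^4\cdot3\cdot5^5$ on the basis $p_2^2,p_4$ of the quartic invariants. It has determinant $-2^4\cdot3^2\cdot5^5$ on the basis $p_2p_3,p_5$ of the quintic invariants. Both are units. By Lemmas \ref{lem:degrees} and \ref{lem:leaf}, it follows that $\cA^+\subseteq R[p_2,\dots,p_5]$.

Let $\bar\cA^+$ be the image of $\cA^+$ in $k[p_2,\dots,p_5]$, and suppose that $p_3\notin\cA$. Then $\bar\cA^+$ is generated in degrees $2$, $4$ and $5$, so its degree $8$ part lies in $k[p_2,p_4]$. Write $\bar g=\alpha p_5+\beta p_2p_3\neq0$. Newton's identities give
\[
p_6=\tfrac13p_3^2+\tfrac34p_2p_4-\tfrac18p_2^3,\qquad
p_8=\tfrac8{15}p_3p_5+\tfrac14p_4^2+\tfrac14p_2^2p_4-\tfrac1{16}p_2^4.
\]
Using \eqref{eq:gamma}, we find that modulo the subspace $k[p_2,p_4]$,
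\[
\Gamma(\bar g,\bar g)\equiv\tfrac{20}3\,\alpha(2\alpha+3\beta)\,p_3p_5+2\beta(5\alpha+8\beta)\,p_2p_3^2.
\]
Both coefficients must vanish. Since $p\geq7$ and $2\cdot8-3\cdot5=1$, this forces $\alpha=\beta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(1)]
By Proposition \ref{prop:cubic} and \eqref{eq:gamma} with $j=3$, induction gives $p_2,\dots,p_n\in\cA$. For $j<p$, the $\fsp(U_k)$-module $\Sym^jU_k^*$ is irreducible. So \eqref{eq:quad} and Nakayama's lemma show that $\cA$ contains $\sum_i\phi(u_i)$ for every form $\phi\in R[U]$ of degree at most $n$. Since $n!$ is invertible, these polarized power sums generate $R[U^n]^{\fS_n}$ (see \cite{Ry}), and hence its quotient $R[V]^H$. Now apply Lemma \ref{lem:rigid}.
\end{proof}

\section{The $\fS_5$-special piece in characteristic $5$}\label{sec:wild}

Throughout this section we are in the wild case.

\subsection{Coordinates on the slice}

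Let $X,Y$ be a basis of $W[S]_1$, of weights $1$ and $-1$. By Lemma \ref{lem:slice}(1), the form $\kappa(e,[\cdot,\cdot])$ on $\g(-1)$ is perfect on $\fv^\perp(-1)$. The vectors $\nabla X(e)$ and $\nabla Y(e)$ form a basis of the orthogonal complement. So Lemma \ref{lem:coker} shows that $\{X,Y\}\in5W^\times$, and we scale $Y$ so that $\{X,Y\}=5$.

The derivations $\{X,\cdot\}$ and $\{Y,\cdot\}$ are locally nilpotent. Hence $\cA_F=F[X,Y]\otimes\cA'$, where $\cA'$ is the Poisson centralizer of $X$ and $Y$. The algebra $\cA'\simeq\cA_F/(X,Y)$ is the coordinate ring of the intersection of $\overline{\cO_F}$ with the slice $e+\fv_F(\leq0)$. By \S\ref{ss:pieces},
\[
\cS_F\simeq(U_F\oplus\fh_5\otimes U_F)/\fS_5=U_F^5/\fS_5 .
\]
Stabilizers still correspond to orbits, since Hamiltonian flows preserve orbits.

We obtain coordinates $x_i,y_i$ on $U_F^5$ with
\[
\{x_i,y_j\}=\delta_{ij},\qquad X=\textstyle\sum x_i,\qquad Y=\sum y_i.
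\]
We may take $x_i$ and $y_i$ of weights $1$ and $-1$. Indeed, the weight $\varepsilon$ on $\fh_5\otimes U_F$ is a non-zero integer, as in Lemma \ref{lem:degrees}, and $|3\varepsilon|\leq5$. It follows that $\varpi_5^\vee$ is a coroot of $C^\circ$, which has type $A_1$.

Define $p_j$ and $\cA^+$ as before. The generators of $\cA^+$ have degree at most $5$, because the weights of $\varpi_5^\vee$ on $\g$ lie between $-5$ and $5$.

\begin{lemma}\label{lem:sl2}
The coordinates can be chosen so that $\sum x_i^2$ and $\sum y_i^2$ lie in $\cA$. In doing so, $X$ and $Y$ are changed only by units.
\end{lemma}

\begin{proof}
Put $q_+=\sum x_i^2-X^2/5$, $q_0=\sum x_iy_i-XY/5$ and $q_-=\sum y_i^2-Y^2/5$. These lie in $\cA'$, and $\{q_+,q_-\}=4q_0$. A Chevalley basis of $\fc$ gives functions $f_+,f_0,f_-\in\cA_2$ of weights $2,0,-2$. Here $f_0=\pm\sum x_iy_i$, since $f_0$ generates the action of $T$. Write
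\[
f_+=\alpha q_++\beta X^2/5,\qquad f_-=\alpha'q_-+\beta'Y^2/5.
\]
By \eqref{eq:moment}, $\{f_+,f_-\}=\epsilon\sum x_iy_i+vXY$ with $\epsilon=\pm1$ and $v\in R$. Therefore $4\alpha\alpha'=\epsilon$ and $4\beta\beta'=\epsilon+5v$. From $\{f_+,Y\}=2\beta X$ we get $\beta\in R$, and likewise $\beta'\in R$. So $\beta$ is a unit.

Rescale the coordinates on $\fh_5\otimes U_F$ by $\alpha^{\pm1/2}$, and those on $U_F$ by $\beta^{\pm1/2}$. This makes $\alpha=\beta=1$. Then $f_+=\sum x_i^2$ and $4f_-=\epsilon\sum y_i^2+vY^2$.
\end{proof}

Let $V=U^5$ be the lattice defined by these coordinates. One ambiguity remains. Let $\tau$ act by $1$ on $U_F$ and by $-1$ on $\fh_5\otimes U_F$. It is symplectic, commutes with $\fS_5$, and fixes $X$, $Y$, $\sum x_i^2$ and $\sum y_i^2$. However, it does not preserve $V$.

\subsection{The two smallest non-trivial leaves}

For $(a,b)=(4,1)$ or $(3,2)$, embed $U^2$ in $V$ by repeating the first vector $a$ times and the second vector $b$ times. This is a unimodular sublattice, and $U_F^2$ is stable under $\tau$. Let $\xi,\eta$ be the $x$-coordinates of the two vectors. Let $D_b\subset F[U^2]$ be the image of $\cA$ under restriction.

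\begin{lemma}\label{lem:wildleaf}
The normalization of $D_b$ is $R[U^2]$ or $\tau R[U^2]$.
\end{lemma}

\begin{proof}
We have $D_b=R[Z]$, where $Z=S\cap\overline{\cO'}$ and $\cO'$ is attached to $\fS_a\times\fS_b$. Since $a\neq b$, the map $U_F^2\to Z_F$ is the normalization. By Lemma \ref{lem:slice}, $Z$ is smooth over $R$ of relative dimension $4$ away from $\cO_m$, and $\cO_m$ meets each fibre in dimension $2$. By Lemma \ref{lem:connected}, the special fibre of the normalization is irreducible. Let $B$ be the local ring at its generic point. Then $B$ has uniformizer $\pi$, it is closed under the bracket, and the normalization of $D_b$ equals $B\cap F[U^2]$.

The scheme $Z$ and its bracket are defined over $W$, and so are $X$ and $Y$, up to units. If neither $X$ nor $Y$ were a unit in $B$, both would lie in $5B$. Then $5=\{X,Y\}\in25B$, which is false. Since $\{\sum x_i^2,Y\}=2X$ and $\{X,\sum y_i^2\}=2Y$, both are units.

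Put $\delta=\eta-\xi$. On $U^2$ we have
\[
5p_2-X^2=ab\,\delta^2,\qquad p_2=\xi(X+b\delta)+b\delta^2 .
\]
The first identity gives $\delta\in B$. The elements $X\pm b\delta$ have sum $2X$, so one of them is a unit, and $\tau$ interchanges them. After applying $\tau$ if necessary, $X+b\delta$ is a unit. The second identity then gives $\xi,\eta\in B$. Bracketing with $\sum y_i^2$ puts the two $y$-coordinates in $B$ as well. Now apply Lemma \ref{lem:gauss}.
\end{proof}

Changing coordinates by $\tau$ if necessary, we assume that the normalization of $D_1$ is $R[U^2]$. Let $\sigma_1,\dots,\sigma_5$ be the elementary symmetric polynomials in the $x_i$, and put
\[
\Lambda=R[\sigma_1,\dots,\sigma_5]=R[p_1,\dots,p_4,\sigma_5].
\]

\begin{lemma}\label{lem:test}
Let $f\in\Lambda_F$ be homogeneous of degree $j\leq5$. If both its restrictions, for $b=1$ and $b=2$, lie in $R[\xi,\eta]$, then $f\in\Lambda$. If $j\leq3$, either restriction alone suffices.
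\end{lemma}

\begin{proof}
It is enough to show that the corresponding restriction maps are injective modulo $\pi$. There $p_i$ restricts to $b\,d_i$, where $d_i=\eta^i-\xi^i$. For $1\le i\leq4$, this vanishes to order exactly one along $\xi=\eta$, while $\sigma_5$ does not vanish on that line.

Consider the elements $p_1^{j-i}p_i$ for $1\leq i\leq\min(j,4)$, together with $\sigma_5$ if $j=5$. Their restrictions have distinct orders of vanishing, so they are linearly independent for each $b$. For $j\leq3$ these elements form a basis of $\Lambda_j$. We complete them to a basis by $r_4$ if $j=4$, and by $p_1r_4$ and $r_5$ if $j=5$, where
\[
r_4=3p_2^2-4p_1p_3+p_1^4,\qquad r_5=2p_2p_3-3p_1p_4+p_1^3p_2.
\]
We have $3d_2^2-4d_1d_3=-d_1^4$ and $2d_2d_3-3d_1d_4=-d_1^3d_2$. So $r_4$ and $r_5$ restrict to $(b^4-b^2)d_1^4$ and $(b^4-b^2)d_1^3d_2$. The added elements thus vanish for $b=1$ and are linearly independent for $b=2$.
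\end{proof}

\subsection{Identification of the slice}

\begin{proposition}\label{prop:lambda}
We have $\cA^+=\Lambda$.
\end{proposition}

\begin{proof}
The derivation $\partial=\{\cdot,Y\}=\sum\partial/\partial x_i$ preserves $\cA^+$. Let $\one=(1,\dots,1)$. If $f$ is homogeneous of degree $j$, then $(\partial f)(\one)=jf(\one)$.

Since $R[U^2]$ is finite over $D_1$, only the origin of $U_k^2$ maps to $\bar e$. So some homogeneous weight coordinate $g$ on $S$ has a unit value at the point $x=\one$, $y=0$. It is then a generator of $\cA^+$, of some degree $j\leq5$. As $\partial^{j-1}g\in\cA_1^+=RX$, we have $j!\,g(\one)\in5R$. Hence $j=5$.

By Lemma \ref{lem:test} with $b=1$, we can write
\[
\partial^2g=up_3+u'p_1p_2+u''p_1^3\qquad(u,u',u''\in R).
\]
Evaluating at $\one$ gives $5u+25u'+125u''=20\,g(\one)$, so $u$ is a unit. Suppose that the normalization of $D_2$ were $\tau R[U^2]$. Then Lemma \ref{lem:test} with $b=2$ would give $\tau\partial^2g\in\Lambda$. But
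\[
\partial^2g-\tau\partial^2g=2u\bigl(p_3-\tfrac35p_1p_2+\tfrac2{25}p_1^3\bigr)\notin\Lambda.
\]
So both $D_1$ and $D_2$ lie in $R[U^2]$. Lemma \ref{lem:test}, applied to the generators, now gives $\cA^+\subseteq\Lambda$.

We have $\sigma_i(\one)\in5R$ for $1\le i\leq4$, so the coefficient of $\sigma_5$ in $g$ is a unit. Also $\partial\sigma_i=(6-i)\sigma_{i-1}$, with $\sigma_0=1$. Hence $\partial$ preserves the ideal $I=(\sigma_1,\dots,\sigma_5)$ modulo $\pi$. For $1\leq i\leq5$, the element $\partial^{5-i}g\in\cA^+$ is therefore congruent to a unit multiple of $\sigma_i$ modulo $\pi\Lambda+I^2$. By Nakayama's lemma, these five elements generate $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(2)]
The same argument, with $x$ and $y$ interchanged, shows that $\cA$ contains the elementary symmetric polynomials in the $y_i$. So the coefficients of $E=\prod(1+sx_i)$ and $E'=\prod(1+ty_i)$ lie in $\cA$, and $E,E'$ are invertible in $\cA[[s,t]]$. From
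\[
\{E,E'\}=st\,EE'\sum_{l,m\geq0}(-s)^l(-t)^m\sum_ix_i^ly_i^m
\]
we see that $\cA$ contains every $\sum_ix_i^ly_i^m$.

By inclusion and exclusion, the sum of all $120$ translates of a monomial is an integer polynomial in these power sums. If the monomial is not invariant, its stabilizer is a proper Young subgroup, which has order prime to $5$. So its orbit sum lies in $\cA$. The invariant monomials are products of powers of $\prod x_i$ and $\prod y_i$. Thus $R[V]^{\fS_5}\subseteq\cA$.

Setting $y=0$ retracts $\cA$ onto $\cA^+=\Lambda$. So the discriminant of $\prod(t-x_i)$ is not nilpotent modulo $\pi$, and it is invertible at the generic point of some component of $\cS_k$. The splitting field $F(V)$ of this polynomial is unramified there. Lemma \ref{lem:rigid} completes the proof.
\end{proof}

\section{Main theorem}\label{sec:main}

Let $\cP\subseteq\overline\cO$ be the image of the smooth morphism $G\times\cS\to\overline\cO$. It is an open subscheme. By Lemma \ref{lem:slice}(2), its fibres are supported on the special pieces over $F$ and over $k$.

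\begin{proposition}\label{prop:special}
We have $\cS_k\simeq V_k/H$, and a point of $V_k$ maps to $(\cO_{H'})_k$ if and only if its stabilizer is conjugate to $H'$. The schemes $\cP$ and $\cP_k$ are normal. In the wild case, $\cS_k\simeq\Sym^5\mathbb A^2$.
\end{proposition}

\begin{proof}
Invariants commute with reduction modulo $\pi$. In the tame cases this holds because $p\nmid|H|$, and in the wild case because $H$ permutes the monomials. So Theorem \ref{thm:local} gives $\cS_k\simeq V_k/H$. Normality descends along the smooth surjection $G\times\cS\to\cP$.

The scheme $S\cap\overline{\cO_{H'}}$ is flat, so it is the closure of its generic fibre. It is therefore the image of $V^{H'}$ under the finite map $V\to\cS$. By Lemma \ref{lem:slice}(2), a point of $V_k$ maps into the closure of $(\cO_{H'})_k$ exactly when it is fixed by a conjugate of $H'$. All stabilizers on $V_k$ are parabolic, and the assertion about orbits follows.
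\end{proof}

\begin{proof}[Proof of the Theorem]
Let $\Pi=\pi_1(\cO_\C)$, and regard $H$ as a subgroup of $\Pi$ by Theorem \ref{thm:complex}(2). After enlarging $F$, the universal cover of $\cO_\C$ and its action of $G\times\Pi$ are defined over $F$. Let $\widetilde X$ be the normalization of $\overline\cO$ in this cover, and let $\tP\subseteq\widetilde X$ be the pre-image of $\cP$. The group $G\times\Pi$ acts on both.

Put $\widetilde\cS=\tP\times_{\cP}\cS$. The map $G\times\widetilde\cS\to\tP$ is smooth and surjective. So $\widetilde\cS$ is normal and flat over $R$, and it is finite over $\cS=V/H$. Its generic fibre is $\Pi\times^HV_F$, as in \cite[Prop.~2.3]{JLSY}; in the wild case the extra factor $U$ is geometrically simply connected and does not affect the cover. By uniqueness of normalization,
\begin{equation}\label{eq:cover}
\widetilde\cS\simeq\Pi\times^HV.
\end{equation}
Hence $\tP$ is smooth over $R$. Proposition \ref{prop:special} shows that $\tP_k/\Pi=\cP_k$, and that $\tP\to\cP$ is a $\Pi$-torsor over $\cO_F\cup\cO_k$.

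Next we identify $\Pi$ with $A(\cO_k)$. The lifted scaling action grades $R[\widetilde X]$ non-negatively, with $R$ in degree zero \cite[Lemma~2.1]{JLSY}. The special fibre of $\widetilde X$ is smooth over $\cP_k$, whose complement has codimension at least $2$. By Lemma \ref{lem:connected}, $\tP_k$ is irreducible. So the homomorphism $A(\cO_k)\to\Pi$ defined by the torsor is surjective.

For injectivity, let $C_1$ be the group scheme $C$ attached to the representative of $\cO$. It acts on the fibre of $\tP$ over that representative, which is a trivial torsor. This gives a homomorphism $C_1\to\Pi$. Its kernel is open in $C_1$, hence flat, and has generic fibre $C_{1,F}^\circ$. Since $C_1^\circ$ is closed, the kernel equals $C_1^\circ$. By (N3), $A(\cO_k)\to\Pi$ is injective.

We conclude that $\tP_K=\tP_k/K$ for every subgroup $K$ of $A(\cO_k)=\Pi$. By \eqref{eq:cover}, the pre-image of $\cS_k$ in $\tP_K$ is
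\[
\bigsqcup_{g\in K\backslash\Pi/H}V_k/(H\cap g^{-1}Kg).
\]
The product of $G_k$ with this variety maps smoothly onto $\tP_K$. Every non-trivial subgroup of $H$ fixes the origin of $V_k$ and acts freely in codimension one. By purity of the branch locus \cite[X, 3.1]{SGA1}, its quotient is singular. This proves (1).

If $K$ is a normal complement to $H$, the pre-image of $\cS_k$ is $V_k$ with its given action of $H$. Every point of $\tP_K$ is $G_k$-conjugate to a point of $V_k$, and the actions of $G_k$ and $H$ commute. So (2) follows from Proposition \ref{prop:special}.
\end{proof}

\section{Examples in characteristics $2$ and $3$}\label{sec:examples}

We return to groups over $k$. For special pieces of classical groups in characteristic $2$, see \cite[\S6]{Xu}.

\begin{proposition}
Let $p=2$ and $G=\Sp_{2n}$ with $n\geq2$. The minimal non-trivial special piece, in $\g$ or in $G$, is not the quotient of a smooth variety by a finite group acting freely over the special orbit.
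\end{proposition}

\begin{proof}
Let $J$ be the matrix of the symplectic form, so that $\g$ consists of the matrices $MJ$ with $M$ symmetric. The special orbit in question is the Richardson orbit for the stabilizer of a line. Its piece is
\[
\cP=\{M=M^t:\ MJM=0,\ 1\leq\operatorname{rank}M\leq2\},
\]
and $M\mapsto1+MJ$ identifies this with the corresponding unipotent piece. The special orbit has dimension $4n-2$. The other two orbits have dimensions $4n-4$ and $2n$.

Let $\cP_1$ be the open subset where $M_{11}\neq0$, and let $m$ be the first column of $M$. On $\cP_1$ we have $M=M_{11}^{-1}mm^t+ww^t$, where $w_1=0$ and $m^tJw=0$. Thus $\cP_1$ is the product of $\{m:m_1\neq0\}$ with the cone $\{ww^t:w\in k^{2n-2}\}$, so it is normal and singular. In characteristic $2$, the map $w\mapsto ww^t$ is finite and bijective. Hence there is a finite universal homeomorphism $Z\to\cP_1$ with $Z$ smooth.

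Suppose that $\tP\to\cP$ is a quotient as in the statement. It is \'etale outside codimension $2$. Pull this \'etale cover back to an open subset of $Z$. By purity, it extends to a finite \'etale cover of $Z$. By topological invariance \cite[IX, 4.10]{SGA1}, the extension descends to a finite \'etale cover of $\cP_1$. By normality, that cover is the restriction of $\tP$. So $\tP$ is \'etale over the singular variety $\cP_1$, a contradiction.
\end{proof}

Finally, let $p=3$ and $G=G_2$. The special orbit $G_2(a_1)$ has $H=\fS_3$, but its component group has order $2$, in $\g$ and in $G$ \cite[Table~22.1.5]{LS}. So it has no connected equivariant cover with group $H$. Moreover, its piece contains four orbits, while $\fS_3$ has only three classes of parabolic subgroups. The conjecture therefore fails here even if equivariance is not required.

\end{document}
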